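# Temporal Forcing of Oblique Waves in Extended Systems: Instability of Standing Cross Rolls and Wave-Number Selection of Standing Rectangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the phase-locked standing waves that resonant forcing excites near a Hopf bifurcation to oblique traveling waves. Riecke, Silber and Kramer found that rolls, rectangles and cross rolls can each be stable on a periodic cell. We show that on the plane the last two generically are not, if damping and forcing are weak and the group velocity is of order one. At any amplitude, a standing wave containing both oblique directions is unstable to skewed modulations unless two explicit expressions vanish. For generic coefficients this destabilizes the entire cross-roll branch and leaves at most two detunings for rectangles of given amplitude. Near onset we determine the stable band around the selected detuning, allowing for all perturbation wave vectors. To leading order its width is independent of the forcing and proportional to the 3/2 power of the damping, with an explicit constant. We also obtain the cross-roll branch in closed form and show that it joins rolls to rectangles with at most one fold. Near a Lifshitz point, rectangles can be stable on the periodic cell, contrary to the earlier conclusion.

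## I. Introduction

Forcing at twice the Hopf frequency couples counter-propagating waves linearly. It can therefore excite standing waves, locked in phase to the forcing, while all traveling waves are still damped [1,2]. This has been observed in electroconvection of nematic liquid crystals [3]. If the waves travel obliquely to the axis of anisotropy, two counter-propagating pairs take part. Experiments then show standing rolls and standing rectangles with strong spatial coherence, and a third locked structure that is incoherent [4].

Riecke, Silber and Kramer [5] analyzed this situation with four space-independent amplitudes, building on the unforced problem [6]. They showed that at most one of rolls and rectangles is stable at onset. They identified the third structure with cross rolls, which bifurcate from rolls and rectangles. That the cross rolls connect the two was established in two limiting cases, and their stability was left open. Their incoherence was tentatively attributed to grain boundaries. Near a Lifshitz point the rectangles were concluded to be always unstable.

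Several other lines of work are closely related. The standing-wave equations of [5] have the same form as those for two Faraday modes in a square container, whose mixed states were studied in [7,8]. Sideband instabilities of forced standing waves have been treated in one dimension [9,10], including the limit of large group velocity [11]. They have also been treated for Faraday squares [12] and for stripes coupled to a mean flow [13]. For unforced anisotropic systems, the modulational stability of traveling waves and of traveling rectangles is discussed in [14,15]. We know of no corresponding analysis for forced rectangles or cross rolls, whose two pairs of waves are in general not perpendicular.

Here we carry out that analysis and find that it changes the conclusions of [5] qualitatively. In the limit in which the amplitude equations are derived, the open parameter regions of stable rectangles and cross rolls generically disappear. The cause is a stationary instability that resembles the skewed-varicose instability of convection rolls but needs no mean flow. As is customary for that instability [16], we detect it from the sign of a determinant.

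Section II gives the amplitude equations and their linearization, and Sec. III treats the cross rolls on the periodic cell. The modulational instability is derived in Sec. IV, and the remaining stable band of rectangles in Sec. V. Section VI concerns the Lifshitz point, Sec. VII the experiments, and Sec. VIII concludes.

## II. Amplitude Equations for Modulated Oblique Waves

As in [5], let $z_1,\dots,z_4$ be the amplitudes of waves with wave vectors $(q,p)$, $(-q,p)$, $(-q,-p)$, $(q,-p)$. Damping, detuning and forcing are of order $\epsilon^2$ and the amplitudes are of order $\epsilon$. On time and length scales $\epsilon^{-2}$,

$$
\begin{aligned}
\partial_t z_1={}&(\mathbf u_1\!\cdot\!\nabla+\epsilon^2\nabla\!\cdot\!\mathcal D_1\nabla)z_1+\nu z_1+\mu z_3^*\\
&+\left(a|z_1|^2+b|z_2|^2+c|z_3|^2+d|z_4|^2\right)z_1+fz_2z_3^*z_4 .
\end{aligned}\tag{1}
$$

The other three equations follow from the reflections $x\to-x$ and $y\to-y$. These map $(z_1,z_2,z_3,z_4)$ to $(z_2,z_1,z_4,z_3)$ and $(z_4,z_3,z_2,z_1)$, respectively. The transport terms of $z_1,\dots,z_4$ thus contain $\mathbf u_1,\mathbf u_2,-\mathbf u_1,-\mathbf u_2$, with $\mathbf u_{1,2}=(\pm u_x,u_y)$. We assume $u_xu_y\neq0$.

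The forcing $\mu$ is positive and $\nu,a,b,c,d,f$ are complex. Subscripts $r$ and $i$ denote real and imaginary parts. The tensor $\mathcal D_1$ is complex symmetric with positive definite real part, and $\mathcal D_2$ is its mirror image. Without the gradient terms, (1) is the system of [5]. We refer to that case as the periodic cell.

A shift of the wave vector of pair $j$ by $\mathbf q_j$ replaces $\nu$ in that pair by $\nu_j=\nu+i\mathbf u_j\cdot\mathbf q_j$, up to terms of order $\epsilon^2$. To include such shifts we allow the detunings $\nu_{1i}$ and $\nu_{2i}$ to differ, unless stated otherwise.

Phase-locked standing waves are steady solutions with $z_1=z_3=v_1$ and $z_2=z_4=v_2$. Write

$$
v_j=X_j^{1/2}e^{i\Phi_j},\qquad \chi=\Phi_1-\Phi_2,\qquad P=a+c,\qquad Q=b+d .
$$

If $X_1X_2\ne0$, the steady-state equations are

$$
G_j+F_j+\mu e^{-2i\Phi_j}=0,\qquad j=1,2, \tag{2}
$$

where

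$$
G_1=\nu_1+PX_1+QX_2,\quad G_2=\nu_2+PX_2+QX_1,\quad F_1=fX_2e^{-2i\chi},\quad F_2=fX_1e^{2i\chi}.
$$

For $\nu_1=\nu_2$, rectangles have $v_1=v_2$ and cross rolls have $X_1\ne X_2$. Rolls have $X_1X_2=0$.

We perturb these solutions by setting

$$
z_{1,3}=v_1\left[1+n_1+i\psi_1\pm(m_1+i\phi_1)\right],\qquad z_{2,4}=v_2\left[1+n_2+i\psi_2\pm(m_2+i\phi_2)\right].
$$

Here $n_j$ is the amplitude perturbation, $\psi_j$ the temporal phase, $m_j$ the imbalance of the counter-propagating waves, and $\phi_j$ the spatial phase. By (2), the local terms contribute to $\partial_tz_1/z_1$ the variation

$$
2PX_1n_1+2QX_2n_2+2F_1(n_2+i\psi_2)+2iG_1\psi_1+2[G_1+(a-c)X_1]m_1+2(b-d)X_2m_2 .
$$

For $z_3$ the terms in $m_j$ change sign. We collect the coefficients of $n$, $\psi$ and $m$ in the matrices

$$
\mathcal A=2\begin{pmatrix}PX_1&QX_2+F_1\\QX_1+F_2&PX_2\end{pmatrix},\qquad
\mathcal B=2i\begin{pmatrix}G_1&F_1\\F_2&G_2\end{pmatrix},
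$$

$$
\mathcal T=2\begin{pmatrix}\nu_1+2aX_1+QX_2&(b-d)X_2\\(b-d)X_1&\nu_2+2aX_2+QX_1\end{pmatrix}. \tag{3}
$$

Take $n,\psi\propto e^{\sigma t}\cos\mathbf k\cdot\mathbf x$ and $m,\phi\propto e^{\sigma t}\sin\mathbf k\cdot\mathbf x$. As coordinates for $\mathbf k$ we use $k_j=\mathbf u_j\cdot\mathbf k$. With $K=\mathrm{diag}(k_j)$ and $\Delta=\mathrm{diag}(\epsilon^2\mathbf k\cdot\mathcal D_j\mathbf k)$, the growth rates $\sigma$ are the eigenvalues of the real $8\times8$ matrix

$$
\mathcal L(\mathbf k)=\begin{pmatrix}
\mathcal A_r-\Delta_r&\mathcal B_r+\Delta_i&K&0\\
\mathcal A_i-\Delta_i&\mathcal B_i-\Delta_r&0&K\\
-K&0&\mathcal T_r-\Delta_r&\Delta_i\\
0&-K&\mathcal T_i-\Delta_i&-\Delta_r
\end{pmatrix}, \tag{4}
$$

which acts on $(n,\psi,m,\phi)$.

We call a solution unstable if $\mathrm{Re}\,\sigma>0$ for some $\mathbf k$. We call it stable if $\mathrm{Re}\,\sigma<0$ for all eigenvalues and all $\mathbf k$, apart from the two translation modes at $\mathbf k=0$. On the periodic cell only $\mathbf k=0$ counts. The remaining eigenvalues are then those of $\mathcal T_r$ and of the upper left $4\times4$ block, which we denote by $J$.

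## III. Standing Cross Rolls on the Periodic Cell

In this section $\nu_1=\nu_2=\nu$. Let

$$
S=X_1+X_2,\qquad D=X_1-X_2,\qquad h_\pm=\tfrac12(P-f\pm Q).
$$

Then (2) becomes

$$
L_j+Me^{-2i\Phi_j}=0,\qquad L_{1,2}=\nu+h_+S\pm h_-D,\qquad M=\mu+f(v_1^2+v_2^2). \tag{5}
$$

Hence $|L_1|=|L_2|$. For $D\neq0$ this fixes the total intensity, as noted in [5]:

$$
S=\frac{4\,\mathrm{Re}\{h_-^*\nu\}}{C},\qquad C\equiv|Q|^2-|P-f|^2=-4\,\mathrm{Re}\{h_-^*h_+\}.
$$

It also implies $\nu+h_+S=i\lambda h_-$ with real $\lambda$. We assume $C\neq0$, $S>0$ and $\lambda\ne0$. The last condition is automatic if $\nu_r<0$ and $\mathrm{Re}\,h_+\le0$.

Now $L_{1,2}=h_-(i\lambda\pm D)$, so $|M|^2=|h_-|^2w$ with $w\equiv\lambda^2+D^2$. Inserting $v_j^2=-MX_j/L_j$ in the definition of $M$ gives

$$
U\equiv\frac{\mu}{M}=1+\frac{fX_1}{L_1}+\frac{fX_2}{L_2}=\frac{(h_-+f)w-f\lambda(\lambda+iS)}{h_-w},
$$

and therefore

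$$
\mu^2=\frac{|(h_-+f)w-f\lambda(\lambda+iS)|^2}{w}
=|h_-+f|^2w+\frac{|f|^2\lambda^2(\lambda^2+S^2)}{w}+\text{const}. \tag{6}
$$

Conversely, for each $D\in[-S,S]$ these formulas determine $\mu$, $M$ and $v_j^2$, and the result solves the steady-state equations. The signs of the $v_j$ correspond to translations. We exclude the codimension-one case in which (6) touches $\mu=0$.

*The cross rolls therefore form a single branch, up to symmetry, which joins the rectangles at $D=0$ to the rolls at $|D|=S$.* Since (6) is convex in $w$, the branch has at most one fold, and the fold is a minimum of $\mu$. It is present exactly when

$$
\frac{\lambda^2}{\lambda^2+S^2}<\frac{|f|^2}{|h_-+f|^2}<\frac{\lambda^2+S^2}{\lambda^2}.
$$

Stability to traveling-wave disturbances is decided by the eigenvalues of $\mathcal T_r$,

$$
\sigma_\pm=2\nu_r+(2a_r+Q_r)S\pm\sqrt{(2a_r-Q_r)^2D^2+(b_r-d_r)^2(S^2-D^2)}. \tag{7}
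$$

They are real, and along the branch they are monotone in $D^2$. Thus $\sigma_+$ changes sign at most once, and it is negative throughout if it is negative at both ends. If $\nu_r<0$ and $a_r,b_r,d_r\le0$, then $\mathcal T_r$ is diagonally dominant with negative diagonal, and no such instability occurs.

For the standing-wave block we claim that

$$
\det J=16\,X_1X_2\,D^2\,C\,\frac{d\mu^2}{dw}. \tag{8}
$$

The matrix $J$ is the Jacobian of the left sides of (5). Dividing their variations by $L_j$ gives

$$
y_j=\delta L_j/L_j-\delta M/M+2i\,\delta\Phi_j .
$$

Use $(S,D,2\Phi_1,2\Phi_2)$ as variables. On the branch,

$$
y_{1r}-y_{2r}=\delta\ln|L_1/L_2|=-\frac{CD}{2|M|^2}\,\delta S,
$$

so only the determinant of $(y_{2r},y_{1i},y_{2i})$ with respect to $(D,2\Phi_1,2\Phi_2)$ remains.

Differentiate (5) along the branch. This shows that the $D$ column equals $-d\ln\mu/dD$ times the column of derivatives with respect to $\ln\mu$, plus a combination of the other two columns. With $e_j=fv_j^2/M$ we have $U=1-e_1-e_2$, and

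$$
\frac{\partial(y_{2r},y_{1i},y_{2i})}{\partial(\ln\mu,2\Phi_1,2\Phi_2)}=
\begin{vmatrix}-U_r&e_{1i}&e_{2i}\\-U_i&1-e_{1r}&-e_{2r}\\-U_i&-e_{1r}&1-e_{2r}\end{vmatrix}=-|U|^2=-\frac{\mu^2}{|M|^2}.
$$

To evaluate it, add the third column to the second and subtract the second row from the third. Undoing the division by $L_j$ contributes a factor $|M|^4$. Returning to the variables $(n,\psi)$ contributes $-32X_1X_2$. The product of all factors is (8).

Cross rolls with $C\,d\mu^2/dw<0$ are thus unstable at any amplitude, and the fold is the only zero of $\det J$ inside the branch.

For small $S$ and fixed $\nu_r<0$ the classification is complete. At $S=0$, $J$ has the double eigenvalue $2\nu_r$ and a semisimple double zero. To first order the small eigenvalues are those of $\mathcal A_r+(\nu_i/\nu_r)\mathcal A_i$, so their sum is $2S\,\mathrm{Re}\{\nu^*P\}/\nu_r+O(S^2)$. Their product has the sign of (8). Apart from the borderline cases, small cross rolls are therefore stable on the periodic cell if and only if

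$$
\mathrm{Re}\{\nu^*P\}>0\quad\text{and}\quad C\left(|h_-+f|^2-|f|^2\right)>0 . \tag{9}
$$

These conditions hold on an open set, for instance near $P=-1$, $Q=-1+2i$, $f=0$, $\nu=-1$, where $S=-\nu_i$.

## IV. Modulational Instability of Rectangles and Cross Rolls

Consider any solution of (2), with arbitrary amplitudes and detunings. The characteristic polynomial of (4) is real and of even degree. Hence $\det\mathcal L(\mathbf k)<0$ implies a positive real eigenvalue.

For $\epsilon=0$, expansion along the last two columns gives

$$
\det\mathcal L=k_1k_2\,R(k_1,k_2),\qquad
R=\det\begin{pmatrix}\mathcal A_r&\mathcal B_r&K\\-K&0&\mathcal T_r\\0&-K&\mathcal T_i\end{pmatrix}.
$$

We evaluate $R$ at $k_1=0$ by two Laplace expansions. Rows 3 and 5 have entries only in columns 5 and 6, and contribute $-\mathrm{Im}\{\mathcal T_{11}^*\mathcal T_{12}\}$. Of what remains, rows 4 and 6 have one entry each, in columns 2 and 4, and contribute $-k_2^2$. This leaves the minor in rows 1, 2 and columns 1, 3:

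$$
R(0,k_2)=k_2^2\,\mathrm{Im}\{\mathcal T_{11}^*\mathcal T_{12}\}\,
(\mathcal A_{r,11}\mathcal B_{r,21}-\mathcal B_{r,11}\mathcal A_{r,21}).
$$

Inserting (3), we obtain for every fixed $k_2$

$$
\det\mathcal L=16X_1X_2\,I_1W_1\,k_1k_2^3+O(k_1^2), \tag{10}
$$

with

$$
\begin{aligned}
I_1&=\mathrm{Im}\{(\nu_1+2aX_1+QX_2)^*(b-d)\},\\
W_1&=G_{1i}\,\mathrm{Re}\{Q+fe^{2i\chi}\}-P_rX_1\,\mathrm{Im}\{fe^{2i\chi}\}.
\end{aligned}\tag{11}
$$

Define $I_2$ and $W_2$ by exchanging the indices and reversing $\chi$.

The leading term in (10) is odd in $k_1$. If $I_1W_1\neq0$, the determinant is negative for small $k_1$ of one sign, whatever the value of $k_2\neq0$. At such a fixed $\mathbf k$ the unstable eigenvalue persists under any perturbation of $\mathcal L$ that vanishes with $\epsilon$. This covers the diffusion terms and the higher-order corrections to (1). We have shown the following.

*A phase-locked standing wave with $X_1X_2\ne0$ is unstable on the plane for all sufficiently small $\epsilon$, with a growth rate bounded away from zero, unless*

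$$
I_1W_1=0\quad\text{and}\quad I_2W_2=0 . \tag{12}
$$

The mechanism can be read off from (4). A modulation of pair 2 along $\mathbf u_2$ unbalances its counter-propagating components. For $b\ne d$ this imbalance acts differently on $z_1$ and $z_3$, and makes pair 1 drift. The resulting strain of pair 1 feeds back on pair 2 at first order in $k_1$, whereas the restoring phase diffusion of pair 1 is of second order. The mechanism needs both pairs, so it does not act on rolls. It is also absent for squares in an isotropic system, where a reflection forces $b=d$.

### A. Rectangles

For rectangles $X_1=X_2=X$ and $\chi=0$. With $\beta\equiv Q_r+f_r$,

$$
\begin{aligned}
I&=\nu_r(b_i-d_i)-\nu_i(b_r-d_r)+X\,\mathrm{Im}\{(2a+Q)^*(b-d)\},\\
W&=\beta\nu_i+[\beta(P_i+Q_i)-P_rf_i]X .
\end{aligned}\tag{13}
$$

*If $b_r\neq d_r$ and $\beta\ne0$, all rectangles off the two straight lines $I=0$ and $W=0$ in the $(\nu_i,X)$-plane are unstable for small $\epsilon$.* Since a shift of the wave number acts as a detuning, this amounts to a selection of the wave number.

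Near onset, unequal detunings provide no further survivors. Scale time so that $\nu_r=-1$, and assume $b_i\ne d_i$, $\beta\neq0$ and $P_r^2\ne\beta^2$. For small amplitudes and detunings we have $I_j\neq0$, $\mu\approx1$, and $\Phi_j\approx0$ modulo $\pi$. Conditions (12) then reduce to $W_1=W_2=0$.

Together with (2), these are six real equations for $(X_j,\nu_{ji},\Phi_j)$. At $\mu=1$ they have the zero solution. Order them as the real part of (2), the $W_j$, and the imaginary part of (2). The Jacobian is then block triangular, with determinant $4\beta^2(P_r^2-\beta^2)\ne0$. The solution is therefore locally unique, and hence symmetric under exchange of the indices. It is the rectangle with $W=0$.

### B. Cross rolls

On the branch of Sec. III,

$$
e^{2i\chi}=\frac{L_2}{L_1}=\frac{(\lambda+iD)^2}{w},\qquad G_1=h_-(i\lambda+D)+\tfrac12f(S+D).
$$

Thus $wW_1=c_0+c_1D+c_2D^2+c_3D^3$, where the $c_j$ are rational in the real and imaginary parts of $P,Q,f,\nu$. The functions $I_2$ and $W_2$ follow from $I_1$ and $W_1$ by $D\to-D$. Up to this reflection, (12) can hold at $D\neq0$ in three ways.

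1. $W_1=W_2=0$. This requires $c_0c_3=c_1c_2$, which is not an identity. Indeed, for imaginary $P,Q,f$ one finds $c_0=c_3=0$ and $c_1c_2=f_i^3\lambda^2S(P_i-Q_i)$.
2. $I_1=I_2=0$. This requires $\mathrm{Im}\{(2a-Q)^*(b-d)\}=0$.
3. $I_1=W_2=0$. If $c_0c_3\neq c_1c_2$, then $W_2$ has at most three zeros, and at each of them $I_1=0$ is a linear condition on $a$.

Varying $a$ at fixed $P$ changes neither the branch nor the $W_j$. For $b\ne d$ and $c_0c_3\ne c_1c_2$, cases 2 and 3 therefore confine $a$ to at most four lines in the complex plane. *Outside a set of measure zero in $(\nu,a,b,c,d,f)$, every cross roll on the branch is unstable on the plane for small $\epsilon$.* This includes those that are stable on the periodic cell by (9).

Linearly damped waves with purely imaginary nonlinear coefficients form a special case of physical interest. There

$$
I_j=\nu_r(b_i-d_i),\qquad W_{1,2}=\mp2f_i\lambda DG_{1i,2i}/w,\qquad G_{1i}+G_{2i}=f_iS .
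$$

Provided $\nu_rf(b-d)\neq0$, every cross roll on the branch is then unstable, without exception. The rectangles have $W=0$ in this case and escape the instability.

## V. The Stable Band of Standing Rectangles

We now show that rectangles near the line $W=0$ are in fact stable, and we find the width of their band at finite $\epsilon$. Let $\nu_1=\nu_2=\nu$ and $\nu_r=-1$. Assume

$$
P_r<-|\beta|<0,\qquad b_i\neq d_i .
$$

The first inequality states that at zero detuning the rectangles bifurcate supercritically and are stable on the periodic cell [5].

Let $\eta=W/\beta$, the detuning measured from the selected line. Let $D_\perp$ be the value of $\mathrm{Re}\{\mathbf k\cdot\mathcal D_1\mathbf k\}$ at $(k_1,k_2)=(0,1)$. Define

$$
\kappa=\frac{\beta(b_i-d_i)}{P_r^2-\beta^2},\qquad
\eta_c=\frac{2\epsilon\sqrt{2D_\perp}}{|\kappa|}. \tag{14}
$$

*For every $\theta\in(0,1)$ there is an $X_0>0$ with the following property. If $X<X_0$ and $\epsilon^2<X_0X$, the rectangles of (1) are stable for $|\eta|\le(1-\theta)\eta_c$, and unstable for $(1+\theta)\eta_c\le|\eta|\le(X_0X)^{1/2}$.*

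In the derivation, $o(1)$ refers to the limit in which $X$, $\epsilon^2/X$ and $\eta^2/X$ tend to zero. From (3), with $\alpha=-f_i/\beta$,

$$
\mathcal A_r=2X\begin{pmatrix}P_r&\beta\\ \beta&P_r\end{pmatrix},\qquad
\mathcal B_r=\alpha\mathcal A_r-2\eta . \tag{15}
$$

Moreover, $\mathcal A_i$, $\mathcal B_i+2$ and $\mathcal T_r+2$ are $O(X)$. The matrix $\mathcal T_i$ is $O(X+|\eta|)$, with off-diagonal entries $2(b_i-d_i)X$. At $\mathbf k=0$ there are four eigenvalues near $-2$, two equal to $2X(P_r\pm\beta)+o(X)$, and the two translation modes.

### A. Instability outside the band

Let $\mathbf k\to0$ along a ray, and eliminate $n,\psi,m$ from (4) at $\sigma=0$. To leading order,

$$
\psi=\Psi K\phi,\qquad n=-Z\psi,\qquad m=\mathcal T_r^{-1}(Kn-\Delta_i\phi),
$$

where $Z=\alpha-2\eta\mathcal A_r^{-1}$ and $\Psi=(\mathcal A_iZ-\mathcal B_i)^{-1}=\tfrac12+o(1)$. It follows that $\det\mathcal L=\det J\,\det\mathcal T_r\,\det\mathcal P+o(|\mathbf k|^4)$. Here $\det J\det\mathcal T_r>0$, and $\mathcal P$ is the phase-diffusion matrix

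$$
\mathcal P=(K+\Theta KZ)\Psi K+\Delta_r+\Theta\Delta_i,\qquad \Theta=\mathcal T_i\mathcal T_r^{-1}.
$$

We have $\Theta=O(X+|\eta|)$ and $Z=O(1+|\eta|/X)$, so products of their entries are $o(1)$. The off-diagonal entries are

$$
\Theta_{12}=\Theta_{21}=-(b_i-d_i)X(1+o(1)),\qquad Z_{12}=Z_{21}=\frac{\eta\beta}{X(P_r^2-\beta^2)} .
$$

Consequently

$$
\det(K+\Theta KZ)=k_1k_2(1+o(1))-\kappa\eta(k_1^2+k_2^2)(1+o(1)).
$$

Since $\mathcal P$ is homogeneous in $\mathbf k$, we may take $k_2=1$ and $k_1=\epsilon\sqrt{2D_\perp}\,\mathrm{sgn}(\kappa\eta)$. The first term of $\mathcal P$ is then $\mathrm{diag}(0,\tfrac12)+o(1)$. The other two terms are $O(\epsilon^2)$ and add $\epsilon^2D_\perp(1+o(1))$ to $\mathcal P_{11}$. Hence

$$
\begin{aligned}
\det\mathcal P&=\tfrac14\left(k_1^2-\kappa\eta k_1\right)+\tfrac12\epsilon^2D_\perp+o(\epsilon^2+\epsilon|\eta|)\\
&=\epsilon^2D_\perp\left(1-|\eta|/\eta_c\right)+o(\epsilon^2+\epsilon|\eta|).
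\end{aligned}
$$

This is negative for $|\eta|\ge(1+\theta)\eta_c$, which proves the instability.

### B. Stability inside the band

Here we must also exclude oscillatory and short-wave instabilities. Suppose the claim is false. Then there is a sequence with $X\to0$, $\epsilon^2/X\to0$, $|\eta|\le(1-\theta)\eta_c$ and $\mathbf k\ne0$, along which (4) has an eigenvalue with $\mathrm{Re}\,\sigma\ge0$. We write $\lesssim$ for an inequality up to a constant that is uniform along the sequence.

First we show that

$$
\zeta\equiv|\sigma|+\epsilon^2|\mathbf k|^2\to0 .
$$

Take a unit eigenvector $V=(n,\psi,m,\phi)$. The terms in $K$ and $\Delta_i$ are antisymmetric, so the real part of $V^\dagger\mathcal LV=\sigma$ gives

$$
\mathrm{Re}\,\sigma+V^\dagger\Delta_rV+2|\psi|^2+2|m|^2=O(X+\epsilon).
$$

Thus $\epsilon|\mathbf k|$, $\psi$ and $m$ tend to zero. Now take the scalar product of each block row with its own variable, conjugate those of the $\psi$ and $m$ rows, and add. The terms in $K$ cancel, which leaves

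$$
\sigma(|n|^2+|\phi|^2)+\sigma^*(|m|^2+|\psi|^2)=o(1).
$$

Hence $\sigma\to0$.

Next put $s=\sigma+\Delta_r=\mathrm{diag}(s_j)$ and $\tilde n=n+\alpha\psi$. By (15) the eigenvalue problem reads

$$
\begin{aligned}
(s-\mathcal A_r)\tilde n-Km&=(\alpha s+\Delta_i-2\eta)\psi, &&\text{(16a)}\\
(s+2)\psi-K\phi&=g\equiv(\mathcal A_i-\Delta_i)n+(\mathcal B_i+2)\psi, &&\text{(16b)}\\
(s+2)m+K\tilde n&=\alpha K\psi+\Delta_i\phi+(\mathcal T_r+2)m, &&\text{(16c)}\\
s\phi+K\psi&=\ell\equiv(\mathcal T_i-\Delta_i)m . &&\text{(16d)}
\end{aligned}
$$

With $\gamma=X+\zeta+\epsilon$ we have $|g|\lesssim\gamma(|\tilde n|+|\psi|)$ and $|\ell|\lesssim\gamma|m|$. Solving (16b) and (16d) gives

$$
\psi_j=\frac{s_jg_j+k_j\ell_j}{\Pi_j},\qquad
\phi_j=\frac{(s_j+2)\ell_j-k_jg_j}{\Pi_j},\qquad
\Pi_j=s_j(s_j+2)+k_j^2 . \tag{17}
$$

Because $\mathrm{Re}\,\sigma\ge0$ and $\zeta\to0$, the modulus $|s_j|$ is comparable to $\zeta$, and $|\Pi_j|$ is comparable to $\zeta+k_j^2$. Therefore

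$$
|\psi|\lesssim|g|+\zeta^{-1/2}|\ell|,\qquad |K\psi|+\zeta|\phi|\lesssim\zeta^{1/2}|g|+|\ell| .
$$

Insert the bounds on $g$ and $\ell$, use (16c), and absorb the terms that carry a factor $\gamma\to0$. With $E^2\equiv|K\tilde n|^2+\zeta|\tilde n|^2$, the result is

$$
m=-\tfrac12K\tilde n+O(\gamma E),\qquad |\psi|\lesssim\gamma\zeta^{-1/2}E . \tag{18}
$$

If $\tilde n=0$, then $m$, $\psi$ and, by (17), $\phi$ all vanish. We may therefore rescale the eigenvector so that $|\tilde n|=1$.

We now isolate the dangerous part of the term $\eta\psi$ in (16a). Since $|\eta|\lesssim\epsilon$ and $\epsilon|\mathbf k|\le\zeta^{1/2}$, we have $|\eta|\zeta^{-1/2}E\lesssim1$. Thus $|\eta\psi|\lesssim\gamma$ and $|\eta g|\lesssim\gamma^2$.

In $\eta k_j\ell_j/\Pi_j$, the error term of $m$ in (18) contributes $O(\gamma^2)$. So does the diagonal part of $\mathcal T_i-\Delta_i$, because $k_j^2\lesssim|\Pi_j|$. Only the off-diagonal part remains. With $j'$ the index other than $j$,

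$$
-2\eta\psi_j=XY_j\tilde n_{j'}+O(\gamma^2),\qquad Y_j=\frac{2\eta(b_i-d_i)k_1k_2}{\Pi_j}.
$$

The $Y_j$ are bounded, since $|\Pi_j|\gtrsim\epsilon^2|\mathbf k|^2+k_j^2\gtrsim\epsilon|k_1k_2|$. In addition, $|Y_1Y_2|\lesssim\eta^2\to0$.

Multiply component $j$ of (16a) by $\tilde n_j^*$ and use (18):

$$
\left(s_j+2|P_r|X+\tfrac12k_j^2\right)|\tilde n_j|^2=X(2\beta+Y_j)\,\tilde n_j^*\tilde n_{j'}+O(\gamma E^2+\gamma^2). \tag{19}
$$

The error is $o(E^2+X)$, because $\epsilon^2=o(X)$ and $\zeta\le E^2$. The bracket on the left has modulus at least a constant times $\zeta+X+k_j^2$. Summing the moduli of (19) over $j$ therefore gives $E^2\lesssim X$, and the error is in fact $o(X)$.

Divide (19) by $X$, take real parts, and pass to a subsequence on which $\tilde n$ and the $Y_j$ converge. In the limit,

$$
2|P_r|\,|\tilde n_j|^2\le|2\beta+Y_j|\,|\tilde n_1||\tilde n_2|,\qquad j=1,2 .
$$

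Neither component can vanish, since the other would then vanish too. Hence $4P_r^2\le|2\beta+Y_1||2\beta+Y_2|$. One of the $Y_j$ tends to zero, and by symmetry we may take it to be $Y_2$. Then

$$
\lim|Y_1|\ge\frac{2(P_r^2-\beta^2)}{|\beta|}. \tag{20}
$$

Since $|Y_1|\lesssim\epsilon|k_2/k_1|$, inequality (20) forces $k_1/k_2\to0$. It follows that

$$
|\Pi_1|\ge(1-o(1))\left(k_1^2+2\epsilon^2D_\perp k_2^2\right)\ge(1-o(1))\,2\epsilon\sqrt{2D_\perp}\,|k_1k_2| .
$$

By (14) and $|\eta|\le(1-\theta)\eta_c$, this gives

$$
\lim|Y_1|\le(1-\theta)\,\frac{2(P_r^2-\beta^2)}{|\beta|},
$$

which contradicts (20). The rectangles are therefore stable inside the band.

In unscaled units the damping is $|\bar\nu_r|=\epsilon^2$, and the half-width of the band is

$$
\epsilon^2\eta_c=\frac{2\sqrt{2D_\perp}\,(P_r^2-\beta^2)}{|\beta(b_i-d_i)|}\,|\bar\nu_r|^{3/2}. \tag{21}
$$

It does not depend on the forcing. The real Ginzburg-Landau equations that hold at onset would instead predict an Eckhaus band with $|\eta|$ of order $X^{1/2}$. The new limit takes over once the relative distance from threshold exceeds a value of order $\epsilon^2$.

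## VI. Rectangles in the Vicinity of a Lifshitz Point

Near a Lifshitz point the forced waves are described in [5] by

$$
\partial_tA=\nu_{\rm eff}(-i\nabla)A+\mu B^*+\left[\tilde c|A|^2+(\tilde c+\tilde g)|B|^2\right]A \tag{22}
$$

and its mirror image for $B$. The polynomial $\nu_{\rm eff}(q,p)$ is even in $p$. In the oblique regime its real part is maximal at $(q_c,\pm p_c)$ with $p_c\ne0$. The coefficients in (1) are then $a=\tilde c$, $b=c=f=\tilde c+\tilde g$ and $d=2\tilde c$ [5]. With $N=2\tilde c+\tilde g$, we have $P=N$, $Q=N+\tilde c$ and $f=N-\tilde c$.

For rectangles, the vectors $(1,\pm1)$ diagonalize all the matrices (3), and $J$ splits into two $2\times2$ blocks. Their traces are $2(\nu_r+6N_rX)$ and $2(\nu_r+2\tilde c_rX)$. Their determinants are

$$
12X\,\mathrm{Re}\{N^*(\nu+3NX)\},\qquad -4X\,\mathrm{Re}\{N^*[\nu+(N+2\tilde c)X]\}.
$$

The eigenvalues of $\mathcal T_r$ are $2(\nu_r+2N_rX)$ and $2(\nu_r+6\tilde c_rX)$. *For $\nu_r<0$ and $N_r,\tilde c_r\le0$, the rectangles are therefore stable on the periodic cell if and only if*

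$$
-3|N|^2X<\mathrm{Re}\{N^*\nu\}<-\left(|N|^2+2\,\mathrm{Re}\{N^*\tilde c\}\right)X . \tag{23}
$$

For $X\to0$ this fails whenever $\mathrm{Re}\{N^*\nu\}\ne0$, in agreement with the calculation at onset in [5]. At finite amplitude it holds on an open set. For example, with $\tilde c=-1+4i$, $\tilde g=-1-12i$ and $\nu=-1$, the rectangles are stable for all $X>3$. The conclusion that they are always unstable in this regime thus does not extend beyond onset.

These statements carry over to (22) itself. Set $\nu_{\rm eff}(q_c,p_c)=\epsilon^2\nu$, scale the forcing by $\epsilon^2$, and remove the factors $e^{\pm iq_cx}$. Impose period $2\pi/p_c$ in $y$ and any fixed period in $x$. At $\epsilon=0$ the linear operator has a semisimple eightfold zero eigenvalue, separated from the rest of the spectrum, which is stable.

Rectangles with $\det J\neq0$ persist by the implicit function theorem in the subspace that has their symmetry. Since the nonlinearity is cubic, the Bloch operator for wave vector $\epsilon^2\mathbf k$ is a relatively bounded perturbation of size $\epsilon^2$. By first-order perturbation theory [17], its eight critical eigenvalues, divided by $\epsilon^2$, converge to those of (4) at $\epsilon=0$. At $\mathbf k=0$ two of them vanish exactly by symmetry.

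For small $\epsilon$, condition (23) therefore yields rectangles of (22) that are stable on the periodic cell. On the plane, provided $u_xu_y\neq0$, they are unstable by Sec. IV unless $I=0$ or

$$
W=N_r\left[2\nu_i+3(N_i+\tilde c_i)X\right]=0 .
$$

## VII. Relation to Experiments in Electroconvection

In the experiments [4], rolls and rectangles were coherent, while the structure identified in [5] with cross rolls was not. Our results suggest an explanation. Rolls are not subject to the instability of Sec. IV, and rectangles can avoid it by adjusting their wave number. The cross rolls of Sec. III are generically unstable along their entire branch. Even a single domain of them would then break up, so grain boundaries need not be the only source of disorder.

This interpretation is tentative. The coefficients for that experiment are not available to us, and its effective $\epsilon$ may not be small. The system must also be large compared with the distance that a wave travels in one damping time.

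Two predictions could be tested. The growing modulations should be stationary, with wave vectors nearly perpendicular to one of the group velocities. In addition, the band of stable rectangles should stop widening as the forcing is increased, and saturate at the value (21).

## VIII. Conclusion

We have extended the stability theory of forced oblique waves from the periodic cell to the plane. In the limit of weak damping and forcing, every phase-locked standing wave with both oblique components must satisfy the two conditions (12) to be stable. These conditions generically eliminate the cross-roll branch and select the wave number of the rectangles. Near onset the selected rectangles are stable within the band (21), whose constant is asymptotically sharp. On the periodic cell, the connection between rolls and rectangles now holds at arbitrary amplitude, and (23) replaces the earlier conclusion for the Lifshitz regime.

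Some questions remain open. We have not located the Hopf bifurcations of large cross rolls within the block $J$. Nor have we decided the stability of finite-amplitude states that satisfy (12), which may include cross rolls with unequal detunings. The constant in (21) refers to Eq. (1). Further gradient terms of relative order $\epsilon^2$ could alter it, although they cannot remove the instability of Sec. IV. Systems with slow mean flows require additional equations, and the nonlinear outcome of the instability is still to be determined.
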